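\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ntt}[equation]{}

\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Conics and the Rost invariant]{Conics and the Rost invariant of groups of type $\E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geldhauser, Henke and Zhykhovich proved that two symbols whose sum is the even part of the Rost invariant of a group of type $^2\E_6$ or $\E_7$ with trivial Tits algebras can be chosen with a common slot, and that in type $\E_7$ the group then becomes isotropic over an extension of odd degree. We give a short proof which uses neither motives nor the $J$-invariant. It rests on the symplectic form of the $56$-dimensional representation and on the fact that a principal divisor on a curve has degree zero.
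\end{abstract}

\maketitle

\section{Introduction}

The Rost invariant assigns a Galois cohomology class of degree $3$ to every torsor under a simple simply connected algebraic group. For a group $G$ of type $^2\E_6$ or $\E_7$ with trivial Tits algebras it yields an invariant $r(G)$ of the group itself. Questions of Rost and Springer ask how much of the Tits index of a group of type $\E_7$ can be read off from this class.

Garibaldi \cite{Ga01} and Chernousov \cite{Ch03} showed that a group of type $\E_7$ with $r(G)=0$ is split. Garibaldi, Petrov and Semenov treated the case of one symbol and the case of two symbols with a common slot by means of Chow motives (see \cite[Theorems~10.10 and~10.18]{GaPS16}). Recently Geldhauser, Henke and Zhykhovich discovered that the common slot is automatic \cite[Theorem~4.1]{GHZ26}: if $6r(G)=0$ and $3r(G)$ is a sum of two symbols, then these can be taken with a common slot. They deduced that a group of type $\E_7$ with such an invariant is isotropic over a field extension of odd degree.

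Their proof compares the upper motives of the varieties of Borel subgroups attached to $G$ and to a $14$-dimensional quadratic form, and finds that the $J$-invariant of $G$ is not maximal. Isotropy is then taken from \cite[Table~10.B]{GaPS16}. That table comes from a study of the motives of $\E_7$-varieties, in which already the case of one symbol depends on the binary motive theorem (see \cite[Section~2.3]{GP24}). In related work Lavrenov, Sechin and Zhykhovich \cite{LSZ26} use Morava $K$-theory in characteristic $0$ to compute the $J$-invariant of anisotropic forms in $I^n$ of dimension less than $2^{n+1}$, with applications to sums of two symbols.

\medskip

In this article we prove both the common slot theorem and the isotropy statement directly, over every field of characteristic different from $2$ (Theorem~\ref{main}). No result of \cite{GaPS16}, \cite{GHZ26} or \cite{LSZ26} is used. The proof needs the triviality of the kernel of the Rost invariant, which is an input of \cite{GHZ26} as well, and standard facts on algebraic groups and quadratic forms.

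\medskip

Section~\ref{conics} contains the new ingredient. Let $V$ be the $56$-dimensional representation of a group $G$ of type $\E_7$, let $\omega$ be its symplectic form, and let $X\subset\pp(V)$ be the closed orbit. If $G$ is anisotropic, then $\omega(z,\bar z)\ne0$ for every point $[z]$ of $X$ over a quadratic extension. A parity count shows that, up to extensions of odd degree, this prevents $X$ from having a point over the function field of a conic.

\medskip

In Section~\ref{symbols} we use that every symbol is killed by the function field of a conic. Thus the result of Section~\ref{conics} leads from the case $r(G)=0$ to the case of one symbol, and from one symbol to two. To obtain the common slot we use the same $14$-dimensional form as in \cite{GHZ26}.

\section{Preliminaries on quadratic forms and algebraic groups}

\begin{ntt}[Fields and symbols]
All fields have characteristic different from $2$. A field is {\it $2$-special} if the degree of each of its finite extensions is a power of $2$. A finite extension of a $2$-special field is again $2$-special. Every field $F$ has a {\it $2$-special closure}, that is, a $2$-special extension which is a union of finite extensions of $F$ of odd degree (see \cite[\S101]{EKM}).

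We identify $H^3(F,\zz/2)$ with the $2$-torsion subgroup of $H^3(F,\qq/\zz(2))$. A {\it symbol} is a class $(a,b,c)=(a)\cup(b)\cup(c)$ with $a,b,c\in F^\times$; it may be zero. Two symbols have a {\it common slot} if they can be written as $(a,b_1,c_1)$ and $(a,b_2,c_2)$.
\end{ntt}

\begin{ntt}[Quadratic forms]
We write $\pf{a_1,\ldots,a_n}$ for the Pfister form $\langle1,-a_1\rangle\otimes\cdots\otimes\langle1,-a_n\rangle$ and $I$ for the fundamental ideal of the Witt ring. The Arason invariant $e_3\colon I^3\to H^3(F,\zz/2)$ sends $\pf{a,b,c}$ to $(a,b,c)$. We need the following facts.

\begin{enumerate}[label=(Q\arabic*),leftmargin=1.2cm]
\item\label{Qhaupt} A form $q\in I^3$ with $\dim q<16$ and $e_3(q)=0$ is hyperbolic. Indeed, the kernel of $e_3$ is $I^4$ by a theorem of Merkurjev--Suslin and Rost (see \cite[\S16]{EKM}), and the Arason--Pfister Hauptsatz \cite[X.5.1]{Lam} applies.

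\item\label{Qdiv} An anisotropic form which becomes hyperbolic over the function field of an anisotropic Pfister form $\pi$ is isometric to $\pi\otimes\psi$ for some form $\psi$. For $\pi=\pf{d}$ the field in question is $F(\sqrt d)$. See \cite[VII.3.2 and X.4.11]{Lam}.

\item\label{Qpf} Every $12$-dimensional form in $I^3$ is isometric to $\pf{d}\otimes\psi$ for some $d\in F^\times$ and some $6$-dimensional $\psi\in I^2$ (Pfister \cite[pp.~123--124]{Pf66}).

\item\label{Qpure} Let $\pi=\langle1\rangle\perp\pi'$ be a $3$-fold Pfister form. If $\pi'$ represents $-a\in F^\times$, then $\pi\simeq\pf{a,b,c}$ for some $b,c\in F^\times$ (see \cite[X.1.5]{Lam}).

\item\label{Qspr} An anisotropic form stays anisotropic over extensions of odd degree (Springer, see \cite[VII.2.7]{Lam}).
\end{enumerate}
\end{ntt}

\begin{ntt}[Groups of type $\E_7$]\label{setup}
Let $G_0$ be the split simply connected group of type $\E_7$ over $F$. We number the simple roots as in Bourbaki and write $P_i$ for the standard maximal parabolic subgroup obtained by omitting the vertex $i$.

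The $56$-dimensional irreducible representation $V_0$ of $G_0$ is minuscule, so its weight spaces are lines. It carries a non-degenerate invariant alternating form, and the orbit of the highest weight line is a closed subvariety $G_0/P_7\subset\pp(V_0)$.

A simply connected group $G$ of type $\E_7$ with trivial Tits algebras is the twist of $G_0$ by a cocycle $\xi$ with values in $G_0$. Twisting the objects above by $\xi$ we obtain an $F$-vector space $V$ with an action of $G$, a non-degenerate $G$-invariant alternating form $\omega$ on $V$, and a closed subvariety $X\subset\pp(V)$. By taking stabilizers, $X$ is identified with the variety of parabolic subgroups of $G$ of type $7$.
\end{ntt}

\begin{ntt}[Rost invariant]\label{rost}
The class $r(G)\in H^3(F,\qq/\zz(2))$ is the Rost invariant of $\xi$ (see \cite[\S31.B]{KMRT}). For a group of type $^2\E_6$ with trivial Tits algebras it is defined in the same way, starting from the quasi-split simply connected group (see \cite[Lemma~2.1]{GaPe07}). That quasi-split group embeds in $G_0$ with Rost multiplier $1$ (see \cite[Proposition~3.6 and its proof]{Ga01}). Hence the Rost invariant of a group of type $^2\E_6$ with trivial Tits algebras is also the Rost invariant of a group as in~\ref{setup}.
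\end{ntt}

\begin{prop}[Garibaldi, {\cite[Theorem~0.1]{Ga01}}; see also \cite{Ch03}]\label{kernel}
Let $G$ be as in~\ref{setup}. If $r(G)=0$, then $G$ is split.
\end{prop}

\section{Symplectic forms and function fields of conics}\label{conics}

In this section $F$ is a $2$-special field, and $a,b\in F^\times$ are such that the quaternion algebra $(a,b)$ is not split. We put
$$g=at^2+b\in F[t],$$
so that $F(t)(\sqrt g)$ is the function field of the conic of $(a,b)$. Since this conic has no rational points, neither $a$ nor any value $g(\tau)$ with $\tau\in F$ is a square in $F$. In particular, these values are non-zero. A bar denotes the conjugation of a quadratic extension.

The first statement involves no algebraic groups. Like Springer's theorem, it comes down to the parity of a degree.

\begin{lem}\label{parity}
Let $V$ be a finite-dimensional $F$-vector space with an alternating form $\omega$, and let $X\subset\pp(V)$ be a closed subvariety. Assume that $X$ has a point over $E(\sqrt g)$, where $E/F(t)$ is a field extension of odd degree. Then there exist a quadratic field extension $K/F$ and a point $[z]\in X(K)$ with $\omega(z,\bar z)=0$.
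\end{lem}
\begin{proof}
Assume that no such point exists. Since $[E:F(t)]$ is odd, $g$ is not a square in $E$. Write the given point as $[x+\sqrt g\,y]$ with $x,y\in V_E$, and put
$$f=\omega(x,y)\in E.$$
We view the places of the function field $E/F$ as normalized discrete valuations $w$, and set $m_w=\max(0,-w(t))$. The degree of the divisor of poles of $t$ is
\begin{equation}\label{poles}
\sum_w m_w\deg w=[E:F(t)]\equiv1\pmod 2
\end{equation}
(see \cite[Theorem~1.4.11]{St}). As $F$ is $2$-special, the degree of a place is either $1$ or even. In particular, there is a place of degree $1$.

Let $w$ be any place of degree $1$ and let $\mathcal O\subset E$ be its valuation ring. Put $s=1$ if $w(t)\ge0$, and $s=t$ otherwise, so that $w(s)=-m_w$. Then $g/s^2\in\mathcal O$. Its residue $d\in F$ is a value of $g$ in the first case and equals $a$ in the second. Hence $K=F(\sqrt d)$ is a quadratic field extension, and the residue map extends to a homomorphism of $F$-algebras
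$$\mathcal O[\theta]\to K,\qquad \theta=\sqrt g/s\mapsto\sqrt d.$$

Fix a basis of $V$ over $F$. Choose $u\in E^\times$ such that all coordinates of $ux$ and $usy$ lie in $\mathcal O$ and at least one of them is a unit. Let $x_0,y_0\in V$ be the reductions of $ux$ and $usy$. The homomorphism above sends the vector $u(x+\sqrt g\,y)=ux+\theta\, usy$ to
$$z=x_0+\sqrt d\,y_0\ne0.$$
So $z$ satisfies the homogeneous equations of $X$, that is, $[z]\in X(K)$. By assumption
$$0\ne\omega(z,\bar z)=-2\sqrt d\,\omega(x_0,y_0).$$
But $\omega(x_0,y_0)$ is the residue of $u^2sf$. Therefore $u^2sf$ is a unit of $\mathcal O$. It follows that $f\ne0$ and $w(f)\equiv m_w\pmod 2$.

This congruence holds at every place of odd degree. Since the divisor of $f$ has degree zero, we get
$$0=\sum_w w(f)\deg w\equiv\sum_w m_w\deg w\pmod2,$$
which contradicts~\eqref{poles}.
\end{proof}

\begin{rem}
For $F=\mathbb R$ the lemma is the intermediate value theorem. The real function $[z]\mapsto i\,\omega(z,\bar z)/\|z\|^2$ changes sign under complex conjugation, so it has a zero on every connected complex curve in $X(\mathbb C)$ which is stable under conjugation.
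\end{rem}

We now apply the lemma to groups of type $\E_7$. For this we intersect a parabolic subgroup with its Galois conjugate, which is a classical device in the study of groups over quadratic extensions.

\begin{prop}\label{conic}
Let $G$ and $X$ be as in~\ref{setup}. If $X$ has a point over $E(\sqrt g)$ for some field extension $E/F(t)$ of odd degree, then $G$ is isotropic over $F$.
\end{prop}
\begin{proof}
Let $K$ and $z$ be given by Lemma~\ref{parity}. The stabilizers of $[z]$ and $[\bar z]$ are parabolic subgroups of $G_K$. Their intersection is smooth and contains a maximal torus of $G_K$ (see \cite[Exp.~XXVI, Lemme~4.1.1]{SGA3}). It is stable under the conjugation of $K/F$, so it descends to $F$. By \cite[Theorem~18.2]{Bor} it contains a maximal torus $T$ of $G$ defined over $F$.

The torus $T_K$ acts on $z$ by a character $\lambda$ and on $\bar z$ by the conjugate character $\bar\lambda$. Since $\omega$ is invariant and non-degenerate, it gives a perfect pairing between the weight spaces of weights $\lambda$ and $-\lambda$. These spaces are lines and $\omega(z,\bar z)=0$, whence $\bar\lambda\ne-\lambda$. Thus $\lambda+\bar\lambda$ is a non-zero character of $T$ defined over $F$. So $T$ is isotropic, and so is $G$.
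\end{proof}

\section{On Rost invariants which are sums of two symbols}\label{symbols}

We start with a well-known description of the isotropic groups, and include the proof for completeness.

\begin{lem}\label{iso}
Let $F$ be $2$-special, let $G$ and $X$ be as in~\ref{setup}, and assume that $G$ is isotropic. Then $r(G)=e_3(q)$ for a $12$-dimensional form $q\in I^3$. If, moreover, $r(G)$ is a symbol, then $X(F)\ne\emptyset$.
\end{lem}
\begin{proof}
Let $P$ be a standard parabolic subgroup of $G_0$ with Levi subgroup $M$. If $G$ has a parabolic $F$-subgroup of the same type, then the class of $\xi$ comes from $P$, hence from $M$, and by Hilbert's Theorem~90 from the split simply connected group $[M,M]$.

Apply this to a minimal parabolic $F$-subgroup of $G$. Since $H^1(F,\SL_n)$ is trivial, the semisimple anisotropic kernel of $G$ has no factors of type $\A$. Nor is it of type $\E_6$. Indeed, on a twisted form of $\E_6/P_1$ the top Chern class of the tangent bundle is a zero-cycle of degree $|W(\E_6)|/|W(\D_5)|=27$, so over a $2$-special field this variety has a rational point. By Tits' list \cite[Table~II]{Ti66} the kernel is therefore trivial, of type $\D_4$, or of type $\D_6$. In all three cases the vertex $1$ is circled.

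Taking $P=P_1$ we see that $\xi$ comes from a cocycle with values in the split group $\Spin_{12}$ with simple roots $2,\ldots,7$. Let $q\in I^3$ be the corresponding $12$-dimensional form. The inclusion $\Spin_{12}\subset G_0$ sends coroots to coroots and so has Rost multiplier $1$. Hence $r(G)=e_3(q)$ by \cite[p.~437]{KMRT}.

Now let $r(G)=e_3(\pi)$ for a $3$-fold Pfister form $\pi$, and suppose that $q$ is anisotropic. By~\ref{Qhaupt} the form $\pi$ is anisotropic and $q$ is hyperbolic over $F(\pi)$. Then~\ref{Qdiv} implies that $8$ divides $12$, which is absurd. So $q$ is isotropic, and the cocycle reduces to the stabilizer of an isotropic line, which is $\Spin_{12}\cap P_7$. Thus $X(F)\ne\emptyset$.
\end{proof}

\begin{prop}\label{induction}
Let $F$ be $2$-special and let $G$ and $X$ be as in~\ref{setup}. Assume that $r(G)$ is a sum of $n\le2$ symbols. Then $G$ is isotropic, and if $n\le1$, then $X(F)\ne\emptyset$.
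\end{prop}
\begin{proof}
We use induction on $n$, for all $2$-special fields at once. The case $n=0$ is Proposition~\ref{kernel}.

Let $n\in\{1,2\}$ and write $r(G)=(a,b,c)+\rho$, where $\rho$ is a sum of $n-1$ symbols. If the quaternion algebra $(a,b)$ is split, then $r(G)=\rho$ and the induction hypothesis applies. Otherwise let $\Omega$ be a $2$-special closure of $F(t)$ and put $L=\Omega(\sqrt g)$, where $g=at^2+b$. The field $L$ is $2$-special and splits $(a,b)$, so $r(G_L)=\rho_L$. Since $n-1\le1$, the induction hypothesis gives a point of $X$ over $L$.

This point is defined over $E(\sqrt g)$ for some finite subextension $E$ of $\Omega/F(t)$, and $[E:F(t)]$ is odd. By Proposition~\ref{conic} the group $G$ is isotropic. If $n=1$, then $X(F)\ne\emptyset$ by Lemma~\ref{iso}.
\end{proof}

\begin{thm}[Geldhauser--Henke--Zhykhovich]\label{main}
Let $F$ be an arbitrary field of characteristic different from $2$ and let $G$ be a group of type $^2\E_6$ or $\E_7$ over $F$ with trivial Tits algebras. Suppose that $6r(G)=0$ and $3r(G)=\alpha+\beta$ for symbols $\alpha,\beta\in H^3(F,\zz/2)$. Then:

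1) The symbols $\alpha$ and $\beta$ have a common slot over $F$.

2) If $G$ is of type $\E_7$, then it is isotropic over a field extension of $F$ of odd degree.
\end{thm}
\begin{proof}
By~\ref{rost} we may assume that $G$ is a simply connected group of type $\E_7$. Let $F'$ be a $2$-special closure of $F$.

{\it Step 1.} Isotropy.

The class $r(G_{F'})$ vanishes over a finite separable extension of $F'$, so by restriction and corestriction its order is a power of $2$. As $6r(G)=0$, we get
$$r(G_{F'})=3r(G_{F'})=(\alpha+\beta)_{F'}.$$
By Proposition~\ref{induction} the group $G$ is isotropic over $F'$, and hence over a finite subextension of $F'/F$. This proves~2).

{\it Step 2.} The common slot.

Let $\pi_\alpha=\langle1\rangle\perp\pi_\alpha'$ and $\pi_\beta=\langle1\rangle\perp\pi_\beta'$ be $3$-fold Pfister forms over $F$ with Arason invariants $\alpha$ and $\beta$. The form
$$\varphi=\pi_\alpha'\perp-\pi_\beta'$$
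has dimension $14$, lies in $I^3$, and satisfies $e_3(\varphi)=\alpha+\beta$.

By Step~1, Lemma~\ref{iso} and~\ref{Qpf}, the class $\alpha+\beta$ vanishes over $F'(\sqrt d)$ for some non-zero $d\in F'$. By~\ref{Qhaupt} the form $\varphi$ is hyperbolic over this field. Suppose that $\varphi_{F'}$ is anisotropic. Then $d$ is not a square in $F'$, and $\varphi_{F'}\simeq\pf{d}\otimes\psi$ with $\dim\psi=7$ by~\ref{Qdiv}. The signed discriminant of such a form is $d$, which is impossible for a form in $I^2$.

So $\varphi$ is isotropic over $F'$, and by~\ref{Qspr} it is isotropic over $F$. Consequently $\pi'_\alpha$ and $\pi'_\beta$ represent a common value $-a\in F^\times$ (if one of them is isotropic, then it represents every element of $F^\times$). By~\ref{Qpure} we have $\pi_\alpha\simeq\pf{a,b_1,c_1}$ and $\pi_\beta\simeq\pf{a,b_2,c_2}$ for some $b_i,c_i\in F^\times$. Thus $\alpha=(a,b_1,c_1)$ and $\beta=(a,b_2,c_2)$, which proves~1).
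\end{proof}

\begin{rem}
Conversely, if a group $G$ as in~\ref{setup} is isotropic over an extension of odd degree, then Lemma~\ref{iso} and~\ref{Qpf} show that $r(G)$ becomes a sum of two symbols over an extension of odd degree. In \cite[Corollary~4.2]{GHZ26} the converse of part~2) is formulated without this extension of scalars. That formulation is not part of Theorem~\ref{main}, and we do not reprove it.
\end{rem}

\end{document}
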